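\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ch}{\hat{\mathbb C}}
\newcommand{\Rh}{\hat{\mathbb R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\jul}{\mathcal J}
\newcommand{\hjul}{\hat{\mathcal J}}
\newcommand{\rad}{\mathcal J_c}
\newcommand{\conical}{\Lambda_c}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\smallskip\noindent\emph{#1.}}

\begin{document}

\title[Rigidity and absence of geometric structures]
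{Rigidity and absence of invariant geometric structures\\ for Ahlfors islands maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Ahlfors islands maps that preserve a measurable geometric
structure, of any finite order, on their conical Julia set. There are exactly
three kinds: quotients of affine maps, maps whose Julia set is fixed by an
anticonformal involution of the underlying surface, and maps that are locally
M\"obius in a Kleinian uniformization. The last two kinds occur in every genus.

In order one, this turns the theorem of Mayer and Rempe on invariant line fields
and differentials into a classification. We also show that, outside the first
two families, the derivative acts ergodically on tangent vectors.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic map that passes from small scales to large ones with bounded
distortion can rarely preserve anything measurable. The best known instance is
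the absence of invariant line fields on the \emph{conical} Julia set, which is
due to McMullen \cite{mcm} for rational maps and to Rempe and van Strien
\cite{rvs} for transcendental meromorphic functions. Building on \cite{mm,my},
Mayer and Rempe \cite{mr} proved it for Epstein's \emph{Ahlfors islands maps}
$f:W_f\to X$, where $X$ is a compact Riemann surface and $W_f\subset X$ is open.
We write $\cA(X)$ for the set of these maps, automorphisms excluded. The Julia
set is denoted by $\jul(f)$, and the unbranched and branched conical sets by
$\rad(f)\subset\conical(f)$. Definitions are recalled in Sections
\ref{sec:islands} and \ref{sec:conical}.

The general form of their result \cite[Theorem 1.2]{mr} concerns a
\emph{conical measure} $\nu$, by which we mean a $\kappa\|f'\|^t$-conformal
probability measure without atoms such that $\nu(\rad(f))=1$. Suppose that a
$\nu$-measurable differential $\mu\,dz^md\bar z^n$, with $(m,n)\neq(0,0)$, is
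invariant up to a constant factor. They show that either $f$ belongs to a
classical list, or else $m+n=0$ and $\jul(f)$ lies locally in an analytic curve,
away from finitely many points. The maps in the second alternative are not
identified there, and the only examples mentioned live on the sphere and have
their Julia set in a circle. Moreover, differentials involve only the first
derivative of $f$. In this note we identify the exceptional maps, and we do so
for structures involving any number of derivatives.

A \emph{frame of order $\ell\geq1$} at $x\in X$ is the $\ell$-jet of a conformal
germ $(\C,0)\to(X,x)$. The frames of $\C$ at $0$ form a Lie group $G_\ell$,
which acts on frames by precomposition. A \emph{geometric structure of order
$\ell$} on a set $E$ assigns to each $x\in E$ an $H$-orbit of frames at $x$,
where $H\neq G_\ell$ is a fixed closed subgroup. Line fields and conformal
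metrics have order one, affine connections have order two, and projective
connections have order three. We say that $f$ \emph{preserves} a
$\nu$-measurable structure if $E$ is completely invariant, $\nu(E)>0$, and $f$
takes the orbit at $x$ to the orbit at $f(x)$ for almost every $x\in E$.

\begin{dfn}\label{def:three}
A map $f\in\cA(X)$ is called
\begin{itemize}
\item \emph{affine} if it is conformally conjugate to a linear toral
endomorphism, a Latt\`es map, a power map, or a Chebyshev polynomial or its
negative;
\item \emph{totally real} if $X$ has an anticonformal involution $\sigma$ with
$\sigma(W_f)=W_f$, $f\circ\sigma=\sigma\circ f$ and $\jul(f)\subset\Fix(\sigma)$;
\item \emph{Kleinian} if there are a non-elementary Kleinian group $\Gamma$,
acting properly discontinuously on a domain $\Omega\subset\Ch$, and a holomorphic
map $\pi:\Omega\to X$ that identifies $\Omega/\Gamma$ with the complement of a
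finite set, such that all local branches of $\pi^{-1}\circ f\circ\pi$ are
M\"obius transformations.
\end{itemize}
\end{dfn}

\begin{thm}\label{thm:main}
Let $f\in\cA(X)$ and let $\nu$ be a conical measure. Then $f$ preserves a
$\nu$-measurable geometric structure of some order if and only if $f$ is affine,
totally real or Kleinian. It preserves one of order at most two if and only if
it is affine or totally real.

If $X\setminus W_f$ is countable, then the Kleinian alternative can be omitted.
\end{thm}

Thus a rational or transcendental meromorphic function preserves no structure of
any order, unless it is affine or its Julia set lies in a circle. For rational
maps and \emph{algebraic} structures, the corresponding statement is a theorem
of Casale \cite{casale}; see also \cite{garofali} for meromorphic tensors.

In order one we can say more. Part (a) below sharpens \cite[Theorem 1.2]{mr}.
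Part (b) excludes all invariants of order one at once; compare the work
\cite{fu,bfu} on line fields and on the scenery flow of rational maps.

\begin{thm}\label{thm:first}
Let $f\in\cA(X)$ and let $\nu$ be a conical measure.
\begin{itemize}
\item[(a)] Let $(m,n)\in\Z^2\setminus\{(0,0)\}$. If a nonzero $\nu$-measurable
$(m,n)$-differential is invariant up to a constant factor, then either $f$ is
affine, or $m+n=0$ and $f$ is totally real. Conversely, a totally real map has
an invariant $(m,-m)$-differential for every $m$.
\item[(b)] If $f$ is neither affine nor totally real, then $Df$ acts ergodically
on the bundle of nonzero tangent vectors, with respect to $\nu$ on the base and
area on the fibers.
\end{itemize}
\end{thm}

The involution $\sigma$ is produced by the following result, in which no measure
appears.

\begin{thm}\label{thm:curve}
Let $f\in\cA(X)$, and suppose that $\jul(f)$ has a tangent line at some repelling
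periodic point. (This holds if a nonempty relatively open part of $\jul(f)$ lies
in a smooth arc.) Then $f$ is totally real, and $W_f$ is dense in $X$.
\end{thm}

For rational maps with Julia set in a smooth curve, this is due to Bergweiler and
Eremenko \cite{be} and to Eremenko and van Strien \cite{evs}, who extended a
theorem of Fatou. Stallard \cite{stallard} treated meromorphic functions whose
Julia set contains a free analytic arc. The proofs in \cite{be,evs} rest on the
value distribution of functions meromorphic in the plane, which is not at our
disposal. Instead we use a topological continuation lemma (Lemma \ref{lem:ext}),
and the same lemma leads to the Kleinian maps. The general scheme of
renormalizing at a conical point and then studying the deck transformations of a
Poincar\'e function is taken from \cite{mm,my,mr}.

One would like to shorten the list of exceptions, and to enlarge the set
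$\rad(f)$ on which the measure lives. Our last theorem shows that neither can be
done in general.

\begin{thm}\label{thm:examples}
\begin{itemize}
\item[(a)] Let $\sigma$ be an anticonformal involution of a compact Riemann
surface $X$ with $\Fix(\sigma)\neq\emptyset$. Then some $f\in\cA(X)$ is totally
real with respect to $\sigma$, is not affine, and has a conical measure.
\item[(b)] On every compact Riemann surface there is a Kleinian map that is
neither affine nor totally real and has a conical measure.
\item[(c)] There is $f\in\cA(\Ch)$, neither affine nor totally real, that
preserves a line field measurable with respect to an atomless conformal
probability measure $\nu$ with $\nu(\conical(f))=1$.
\end{itemize}
\end{thm}

\begin{rem}
For area, the two conical sets agree up to a null set (Lemma \ref{lem:area}).
Hence our theorems apply to Lebesgue measure on $\conical(f)$, which is the
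setting of \cite[Theorem 1.1]{mr}. We prove nothing about line fields outside
the conical set. For entire functions they can exist \cite{el}.

Atoms must be excluded, as in \cite[Lemma 4.3]{mr}: for $z\mapsto 2ze^z$, the
Dirac mass at the repelling fixed point $0$ is conformal, and every differential
at $0$ is invariant up to a constant.
\end{rem}

\section{Ahlfors islands maps and Poincar\'e functions}\label{sec:islands}

\begin{dfn}
Let $X,Y$ be compact Riemann surfaces and let $W\subset Y$ be open and nonempty.
A nonconstant holomorphic map $f:W\to X$ is an \emph{Ahlfors islands map} if the
following holds for some $k$. Whenever $U\subset Y$ is a domain meeting
$\partial W$, $U_0$ is a component of $U\cap W$, and $V_1,\dots,V_k\subset X$ are
Jordan domains with pairwise disjoint closures, $f$ maps some subdomain of $U_0$
(an \emph{island}) conformally onto one of the $V_i$.
\end{dfn}

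Call a point \emph{regular} if it is not critical. Taking small disks for the
$V_i$, we see that
\begin{equation}\label{eq:picard}
\text{all but finitely many points of $X$ have a regular preimage in $U_0$.}
\end{equation}
If $W\neq Y$, this applies to every component of $W$. The restriction of $f$ to
such a component is again an Ahlfors islands map.

Let $f\in\cA(X)$ and write $\jul=\jul(f)$. The complement of $\jul$ consists of
the points near which the iterates are either all defined and normal, or
eventually leave $\overline{W_f}$. We use the basic theory as summarized in
\cite[Section 2]{mr}. The iterates of $f$ belong to $\cA(X)$ and have the same
Julia set. This set is perfect and completely invariant, it contains
$\partial W_f$, and repelling periodic points are dense in it. By
\eqref{eq:picard}, it meets every component of $W_f$.

Let $p$ be a repelling periodic point of period $q$ and multiplier $\lambda$, and
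put $F=f^q$. The linearizing map $\Psi:(\C,0)\to(X,p)$ extends, by means of
$\Psi(\lambda\zeta)=F(\Psi(\zeta))$, to the \emph{Poincar\'e function}
$\Psi:W_\Psi\to X$. Its domain $W_\Psi\subset\C$ satisfies
\begin{equation}\label{eq:domain}
\lambda\zeta\in W_\Psi\quad\Longleftrightarrow\quad
\zeta\in W_\Psi\ \text{ and }\ \Psi(\zeta)\in W_F .
\end{equation}

\begin{lem}[Epstein; see {\cite[Lemma 2.4]{mr}}]\label{lem:poincare}
The Poincar\'e function is an Ahlfors islands map, with $Y=\Ch$.
\end{lem}

The point $\infty$ needs no separate hypothesis. A component $U_0$ as in the
definition either has a finite boundary point in $U$, or is a punctured
neighborhood of $\infty$. In the second case $W_\Psi=\C$, and the classical five
islands theorem applies.

In particular $\Psi$ omits only finitely many values. Since $p$ can be chosen in
any open set that meets $\jul$, the forward images of such a set cover $X$ up to
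a finite set. We put $\hjul=\Psi^{-1}(\jul)$. This set has no isolated points,
and $\lambda^{-1}\hjul\subset\hjul$.

A \emph{deck transformation of $\Psi$} is a conformal map, or germ, $\gamma$ with
$\Psi\circ\gamma=\Psi$. A \emph{deck transformation of $f$} is a conformal map
$\gamma$ between open subsets of $W_{f^N}$ with $f^N\circ\gamma=f^N$, for some
$N\geq1$.

\section{Conical set and conformal measures}\label{sec:conical}

Distances and derivatives on $X$ refer to a conformal metric of constant
curvature, and $\D_r=\{|\xi|<r\}$. A point $z\in\jul$ belongs to $\conical(f)$
if there are $\delta>0$, $d\geq1$ and infinitely many $n$ such that $f^n$ maps a
simply connected neighborhood of $z$ properly, with degree at most $d$, onto the
disk $D(f^n(z),\delta)$. It belongs to $\rad(f)$ if one can take $d=1$.

\begin{fact}[{\cite[Proposition 2.3]{h}, \cite[Fact 3.2]{mr}}]\label{fact}
Let $z\in\conical(f)$ and let $\phi$ be a chart near $z$. Then there are
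$n_j\to\infty$ and $r_j\to0$ such that the maps
\[
\Theta_j(\xi)=f^{n_j}\bigl(\phi^{-1}(\phi(z)+r_j\xi)\bigr)
\]
converge uniformly on $\D_2$ to a nonconstant holomorphic map $\Theta$. If
$z\in\rad(f)$, then $\Theta$ and all $\Theta_j$ can be taken univalent.
\end{fact}

A measure $\nu$ on $\jul$ is \emph{$\kappa\|f'\|^t$-conformal}, where $\kappa>0$
and $t\geq0$, if $\nu(f(E))=\int_E\kappa\|f'\|^t\,d\nu$ for every Borel set
$E\subset W_f$ on which $f$ is injective. Let $\nu$ be a conical measure. Critical
points form a null set, so a set $E\subset W_{f^N}$ is null if and only if
$f^N(E)$ is. Hence deck transformations preserve null sets. Also $\nu$ has full
support in $\jul$, because the images of an open set meeting $\jul$ cover all but
finitely many points.

\begin{lem}\label{lem:blowup}
Let $\nu$ be a conical measure, $\phi$ a chart, and $s$ a Borel map from the
domain of $\phi$ to a separable metric space. For $\nu$-almost every $z$ in this
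domain, the univalent maps in Fact \ref{fact} can be chosen as follows. Put
$U=\Theta(\D_{1/2})$, and let $g_j=\phi^{-1}(\phi(z)+r_j\Theta_j^{-1})$ be the
corresponding branch of $f^{-n_j}$ on $U$. Then
\[
s(g_j(x))\to s(z)\qquad\text{for $\nu$-almost every }x\in U.
\]
\end{lem}

\begin{proof}
Put $B_j=\phi^{-1}(\phi(z)+\D_{r_j})$, and let $Y_\eps$ be the set where $s$
differs from $s(z)$ by more than $\eps$. By Besicovitch's differentiation
theorem, almost every $z$ satisfies $\nu(Y_\eps\cap B_j)/\nu(B_j)\to0$ for all
$\eps>0$. Since $\Theta_j\to\Theta$ on $\D_2$, the Jacobian
$\kappa^{n_j}\|(f^{n_j})'\|^t$ varies on $B_j$ by a factor that is bounded
independently of $j$. Therefore
\[
\nu\bigl(f^{n_j}(Y_\eps\cap B_j)\bigr)\leq
\const\cdot\,\nu(Y_\eps\cap B_j)/\nu(B_j)\to0 .
\]
So $s\circ g_j\to s(z)$ in measure on $U$, and we pass to a subsequence.
\end{proof}

Note that $U$ contains the point $\Theta(0)\in\jul$. Applying the lemma to the
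indicator of a completely invariant set of positive measure, we see that this
set has full measure in $U$, and hence everywhere. This recovers the known fact
that $\nu$ is ergodic \cite[Lemma 4.4]{mr}.

\begin{lem}\label{lem:area}
The set $\conical(f)\setminus\rad(f)$ has zero area. If $\conical(f)$ has positive
area, then normalized area on $\rad(f)$ is a conical measure.
\end{lem}

\begin{proof}
Let $D$ run through a countable base of round disks. Let $G(D,N)$ be the union of
the sets $g(D)$, where $g$ is a branch of $f^{-n}$, $n\geq N$, defined on the
concentric disk $2D$. Then $\jul\cap\bigcap_NG(D,N)\subset\rad(f)$. Given
$z\in\conical(f)$, choose $D$ such that the map $\Theta$ of Fact \ref{fact} has
an inverse branch on $3D$. Then every $G(D,N)$ has positive upper density at $z$.
By Lebesgue's density theorem, almost every such $z$ lies in all $G(D,N)$. The
second claim follows because $\rad(f)$ is completely invariant up to a countable
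set.
\end{proof}

\section{Invariant structures and deck transformations}\label{sec:structures}

We first reduce arbitrary structures to three basic types. This is an elementary
analogue of Lie's classification of transformation groups of the line. Write the
elements of $G_\ell$ as $h(z)=a_1z+\dots+a_\ell z^\ell$.

\begin{lem}\label{lem:groups}
Let $H\neq G_\ell$ be a closed subgroup. After a conjugation, one of the
following holds for all $h\in H$:
\begin{itemize}
\item[(i)] $a_1$ belongs to a fixed closed subgroup $H_0\neq\C^*$;
\item[(ii)] $\ell\geq2$ and $a_2=0$;
\item[(iii)] $\ell\geq3$ and $a_1a_3=a_2^2$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that (i) fails, so that the linear parts of $H$ are dense in $\C^*$. Then
$H$ has an element with $|a_1|<1$. Such a jet is linearizable, so we may assume
that $H$ contains $\delta_a(z)=az$ for some $0<|a|<1$. The coefficients of
$\delta_b^{-1}h\delta_b$ are $b^{j-1}a_j$. Taking $b=a^n$ and $n\to\infty$, we
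see that $H$ contains the linear part of each of its elements. Being closed, it
contains every $\delta_b$.

The closed subgroup $H_1=\{h\in H:a_1=1\}$ is connected, as we see by letting
$b\to0$. Its Lie algebra is a real subspace of the complex span of the vector
fields $e_j=z^{j+1}\partial_z$, $1\leq j<\ell$, and it is invariant under
$e_j\mapsto b^je_j$ for all $b\in\C^*$. Hence it is the complex span of some of
the $e_j$. Since $[e_1,e_j]=(j-1)e_{j+1}$ and $H\neq G_\ell$, either $\ell\geq2$
and $e_1$ is missing, or $\ell\geq3$ and $e_2$ is missing. The first case gives
(ii). The second gives (iii), because the flows of the other $e_j$ have the
$3$-jets of M\"obius maps.
\end{proof}

Translating all frames by a fixed element of $G_\ell$ replaces $H$ by a conjugate
and does not affect invariance. So a structure gives rise, in each chart, to a
function $s$ of one of the following three types. We list with each type the rule
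expressing that a conformal map $\gamma$ preserves $s$; here $S$ denotes the
Schwarzian derivative.
\begin{itemize}
\item[(I)] A \emph{first-order field}, with values in a separable metric space $Z$
on which $\C^*$ acts continuously: $s(\gamma(x))=\gamma'(x)\cdot s(x)$.
\item[(II)] An \emph{affine connection}:
$s(x)=s(\gamma(x))\gamma'(x)+\gamma''(x)/\gamma'(x)$.
\item[(III)] A \emph{projective connection}:
$s(x)=s(\gamma(x))\gamma'(x)^2+S\gamma(x)$.
\end{itemize}
Indeed, let $u$ be any frame in the orbit at $x$ and put $v=u^{-1}$. In case (i)
take $s(x)=u'(0)\in Z=\C^*/H_0$. In cases (ii) and (iii) take
$s(x)=v''(x)/v'(x)$ and $s(x)=Sv(x)$, respectively.

If $f$ preserves $s$ almost everywhere, then so does every deck transformation of
$f$. This weaker property is the only one that we shall use.

\begin{lem}\label{lem:univalent}
Let $\nu$ be a conical measure, and let $s$ be a measurable field of type
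{\rm(I)}, {\rm(II)} or {\rm(III)} on a set $E$. Suppose that every deck
transformation of $f$ preserves $E$ and $s$ almost everywhere. Then for almost
every $z\in E$ there is a Poincar\'e function $\Psi$ of $f$ such that every deck
transformation $\gamma$ of $\Psi$ satisfies, at every point $\zeta\in\hjul$ of its
domain,
\[
{\rm(I)}\ \ \gamma'(\zeta)\cdot s(z)=s(z),\qquad
{\rm(II)}\ \ \gamma''(\zeta)=0,\qquad
{\rm(III)}\ \ S\gamma(\zeta)=0,
\]
respectively. In cases {\rm(II)} and {\rm(III)}, the germ of $\gamma$ at $\zeta$ is
thus affine, respectively M\"obius.
\end{lem}

\begin{proof}
Express $s$ in a chart $\phi$, extend it by an isolated value outside $E$, and
take $z\in E$, $U$, $\Theta$ and $g_j$ as in Lemma \ref{lem:blowup}.

\claim{Claim} In the chart $\Theta^{-1}$, every deck transformation $\gamma$ of $f$
between open subsets of $U$ satisfies the stated identity at all points of $\jul$.

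\smallskip
The maps $g_j\circ\gamma\circ g_j^{-1}$ are deck transformations of $f$. In the
chart $\phi$, they are obtained from
$\beta_j=\Theta_j^{-1}\circ\gamma\circ\Theta_j$ by scaling with the factor $r_j$,
and $\beta_j\to\beta=\Theta^{-1}\circ\gamma\circ\Theta$. For $x$ in the domain of
$\gamma$, put $\xi_j=\Theta_j^{-1}(x)$, $s_j=s(g_j(x))$ and
$\tilde s_j=s(g_j(\gamma(x)))$. For almost every $x$, both $s_j$ and $\tilde s_j$
tend to $s(z)$, and for large $j$ the three rules read
\begin{gather*}
\tilde s_j=\beta_j'(\xi_j)\cdot s_j,\qquad
\beta_j''(\xi_j)/\beta_j'(\xi_j)=r_j\bigl(s_j-\tilde s_j\beta_j'(\xi_j)\bigr),\\
S\beta_j(\xi_j)=r_j^2\bigl(s_j-\tilde s_j\beta_j'(\xi_j)^2\bigr).
\end{gather*}
In the limit we obtain the identity for $\beta$ at $\Theta^{-1}(x)$. Since $\nu$
has full support, the Claim follows by continuity.

\smallskip
Now let $\Psi$ be the Poincar\'e function of a repelling periodic point $p\in U$,
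and let $\gamma$ be a deck transformation of $\Psi$ at $\zeta\in\hjul$. For large
$n$, conjugating $\lambda^{-n}\gamma(\lambda^n\,\cdot)$ by the germ of $\Psi$ at
$0$ gives a deck transformation of $f$ within $U$. It is defined near the point
$\Psi(\lambda^{-n}\zeta)\in\jul$, and the Claim applies to it. Put
\[
\theta=\Theta^{-1}\circ\Psi-\Theta^{-1}(p),\qquad
\theta_n(w)=\lambda^n\theta(\lambda^{-n}w).
\]
Each of the three identities is unaffected by affine changes of coordinate, so it
holds for $\theta_n\circ\gamma\circ\theta_n^{-1}$ at $\theta_n(\zeta)$. As
$\theta_n(w)\to\theta'(0)w$, it holds for $\gamma$ at $\zeta$. The last assertion
follows because $\hjul$ has no isolated points.
\end{proof}

\section{Continuation along islands}\label{sec:continuation}

Let $\mathcal S$ be a sheaf on $X$ with the \emph{identity principle}: two
sections over a domain coincide if they have the same germ at one point. We shall
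need the sheaves of antiholomorphic maps to $X$ and of holomorphic projective
connections.

\begin{lem}\label{lem:ext}
Let $D_0\subset X$ be a closed disk with smooth boundary, $s$ a section of
$\mathcal S$ near $D_0$, and $K$ an infinite subset of the interior of $D_0$.
Suppose that among any $k$ Jordan domains with pairwise disjoint closures there
is one, $V$, carrying a section that has the same germ as $s$ at every point of
$K\cap V$. Then $s$ extends to a section on $X\setminus A$, for some finite
set $A$.
\end{lem}

\begin{proof}
Let $\Sigma\supset D_0$ be a compact connected subsurface with smooth boundary,
and suppose that $s$ has been extended to a neighborhood of $\Sigma$. A
\emph{crosscut} is a piecewise smooth simple arc that meets $\Sigma$ exactly in
its two endpoints. Call it \emph{good} if $s$ can be continued along it, starting
with the germ of $s$ at one end and arriving at the germ of $s$ at the other.

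\claim{Claim 1} Among any $k$ disjoint crosscuts, one is good.

\smallskip
Join the $2k$ endpoints to distinct points of $K$ by disjoint arcs in $\Sigma$.
This can be done one arc at a time, since slits issuing from the boundary do not
disconnect $\Sigma$. We obtain $k$ disjoint simple arcs with endpoints in $K$, and
we thicken them to Jordan domains with disjoint closures. One of these carries a
section that agrees with $s$ at both ends of its arc. By the identity principle
the two sections agree along both added pieces, which proves Claim 1.

\claim{Claim 2} The section $s$ extends to a neighborhood of a subsurface $\Sigma$
for which $Q=\overline{X\setminus\Sigma}$ is a closed disk.

\smallskip
If $X$ has genus $g$, there are $2g$ disjoint crosscuts of $D_0$ that cut its
complement into a disk. By Claim 1, we can replace each of them by a good one,
chosen among $k$ close parallel copies. Then $s$ extends to a neighborhood of the
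union of $D_0$ and these crosscuts. Take for $\Sigma$ a thin regular neighborhood
of this union.

\smallskip
Now identify $Q$ with the square $[0,1]^2$ by a piecewise smooth homeomorphism.
By Claim 1, all but at most $k-1$ of the horizontal crosscuts
$[0,1]\times\{y\}$ are good. Continuation along the good ones defines a section
$s_h$ on the open square minus finitely many horizontal segments, and $s_h=s$
near $\partial Q$. The vertical crosscuts define a section $s_v$ in the same way.

Let $(x,y)$ be a point at which both are defined, and let $R$ be a small square
around it on which both are defined. For small $\tau>0$, consider the L-shaped
crosscut that runs horizontally from $(0,y+\tau)$ to $(x+\tau,y+\tau)$ and then
vertically to $(x+\tau,0)$. These crosscuts are pairwise disjoint, so one of them
is good. The continuation of $s$ along it equals $s_h$ on the horizontal leg and
$s_v$ on the vertical leg. Hence $s_h=s_v$ near its corner, and therefore on $R$.

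So $s$, $s_h$ and $s_v$ fit together. They define a section everywhere except at
the finitely many points where a bad horizontal crosscut meets a bad vertical one.
\end{proof}

\begin{prop}\label{prop:descent}
Let $\Psi$ be a Poincar\'e function of $f\in\cA(X)$. Suppose that a germ $s_\zeta$
of $\mathcal S$ at $\Psi(\zeta)$ is given for every regular point $\zeta$ of
$\Psi$, such that
\begin{itemize}
\item[(a)] for every inverse branch $h:V\to W_\Psi$ of $\Psi$, the germs
$s_{h(x)}$, $x\in V$, form a section over $V$;
\item[(b)] $s_\zeta=s_{\zeta'}$ whenever $\Psi(\zeta)=\Psi(\zeta')\in\jul$.
\end{itemize}
Then there are a finite set $A$ and a section $s$ on $X\setminus A$ whose germ at
$\Psi(\zeta)$ is $s_\zeta$, for every regular $\zeta$ with $\Psi(\zeta)\notin A$.
\end{prop}

\begin{proof}
The inverse branch taking $p$ to $0$ gives a section $s$ near a small closed disk
$D_0$ around $p$. Let $K$ be the part of $\jul$ in the interior of $D_0$. By (a)
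and (b), every island of $\Psi$ over a Jordan domain $V$ gives a section on $V$
that agrees with $s$ at the points of $K\cap V$. By Lemmas \ref{lem:poincare} and
\ref{lem:ext}, $s$ extends to $X\setminus A$.

In any component of $W_\Psi$, the regular points outside $\Psi^{-1}(A)$ form a
connected set. The subset on which $s_\zeta$ is the germ of $s$ is open and
closed. It contains a preimage of a point of $K$ by \eqref{eq:picard}, so it is
everything.
\end{proof}

\section{The case of a curve: proof of Theorem \ref{thm:curve}}\label{sec:curve}

Suppose that $\jul$ has a tangent line at the repelling periodic point $p$. That
is, in a chart centered at $p$, the argument of $z\in\jul\setminus\{p\}$ converges
modulo $\pi$ as $z\to p$. Let $\Psi$ be the Poincar\'e function at $p$, normalized
so that the tangent of $\hjul$ at $0$ is $\R$.

\claim{Claim 1} We have $\lambda\in\R$, $\hjul\subset\R$ and
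$\C\setminus\R\subset W_\Psi$.

\smallskip
If $\zeta\in\hjul\setminus\{0\}$, then $\arg\zeta-n\arg\lambda\to0$ modulo $\pi$.
So $\lambda$ and $\zeta$ are real; this step goes back to Fatou. By
\eqref{eq:picard}, $\hjul$ accumulates at every point of $\partial W_\Psi$. Hence
the upper and lower half-planes miss $\partial W_\Psi$. Both meet $W_\Psi$, so
they are contained in it.

\claim{Claim 2} There is an anticonformal involution $\sigma$ of $X$ with
$\sigma(\Psi(\zeta))=\Psi(\bar\zeta)$ for all $\zeta\in W_\Psi$.

\smallskip
For regular $\zeta$, let $h$ be the local inverse of $\Psi$ with
$h(\Psi(\zeta))=\zeta$, and let $s_\zeta$ be the antiholomorphic germ
$x\mapsto\Psi(\overline{h(x)})$. It is defined because $W_\Psi$ is symmetric. If
$\Psi(\zeta)\in\jul$, then $s_\zeta$ fixes all nearby points of $\jul$. Since
$\jul$ is perfect, this determines the germ. So Proposition \ref{prop:descent}
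yields an antiholomorphic map $\sigma:X\setminus A\to X$ that satisfies the
required identity whenever $\Psi(\zeta)\notin A$.

It follows that $\sigma(\sigma(x))=x$ for all but countably many $x$. As $\sigma$
is open, it is injective. Hence the image of a small punctured disk around a point
$a\in A$ omits some open set. Choose a nonconstant meromorphic function $u$ on $X$
whose only pole lies in that set. Then $u\circ\sigma$ is bounded near $a$, so it
has a limit at $a$. The cluster set of $\sigma$ at $a$ is therefore finite. It is
also connected, so $\sigma$ extends to $a$. This proves Claim 2.

\smallskip
All but finitely many points of $\jul$ lie in $\Psi(\hjul)\subset\Fix(\sigma)$,
and therefore $\jul\subset\Fix(\sigma)$. By Claim 1 and \eqref{eq:domain}, $W_f$
contains $\Psi(\C\setminus\R)$, and hence all but finitely many points of
$X\setminus\Fix(\sigma)$. So $W_f$ is dense, and
$X\setminus W_f=\partial W_f\subset\jul\subset\Fix(\sigma)$. In particular
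$\sigma(W_f)=W_f$. Finally, the holomorphic maps $\sigma\circ f\circ\sigma$ and
$f$ agree on $\jul\cap W_f$. This set accumulates in every component of $W_f$, so
the two maps are equal. \qed

\section{The case of M\"obius deck transformations: proof of Theorems
\ref{thm:main} and \ref{thm:first}}\label{sec:mobius}

\begin{prop}\label{prop:mobius}
Let $\Psi$ be a Poincar\'e function of $f\in\cA(X)$, and suppose that all germs of
deck transformations of $\Psi$ at points of $\hjul$ are M\"obius. Then $f$ is
affine or Kleinian. If all these germs are affine, or if $X\setminus W_f$ is
countable, then $f$ is affine.
\end{prop}

\begin{proof}
For regular $\zeta$, let $s_\zeta$ be the projective connection given by the
Schwarzian derivative of the local inverse of $\Psi$. Our hypothesis is condition
(b) of Proposition \ref{prop:descent}. So there is a holomorphic projective
connection $s$ on $X\setminus A$ with $\Psi^*s=0$. (Here and below, identities
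between connections are understood away from the points where one side is
undefined.) In particular, every deck transformation of $\Psi$ between regular
points outside $\Psi^{-1}(A)$ is M\"obius.

\claim{Claim 1} We have $f^*s=s$ on $W_f$.

\smallskip
Since $\Psi$ omits only finitely many values, \eqref{eq:domain} and
$F\circ\Psi=\Psi(\lambda\,\cdot)$ give $F^*s=s$ on $W_F$. Every component of $W_f$
contains a repelling periodic point $p'$ whose cycle avoids $A$. Let $G$ be an
iterate of $F$ that fixes $p'$. As $G$ commutes with $f$, both $s$ and $f^*s$ are
$G$-invariant near $p'$. Their difference is a $G$-invariant holomorphic quadratic
differential near a repelling fixed point. In a linearizing coordinate it is
clear that such a differential vanishes. Claim 1 follows by the identity
principle.

\smallskip
Let $\Omega$ be the component of $W_\Psi$ containing $0$, and put
$\pi=\Psi|_\Omega$. Let $\Gamma$ be the group of M\"obius maps $\gamma$ with
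$\gamma(\Omega)=\Omega$ and $\pi\circ\gamma=\pi$.

\claim{Claim 2} The group $\Gamma$ acts properly discontinuously on $\Omega$, and
its orbits are the fibers of $\pi$.

\smallskip
Let $\zeta_1,\zeta_2\in\Omega$ be regular points with the same image outside $A$.
Let $\gamma$ be the M\"obius map with $\gamma(\zeta_1)=\zeta_2$ and
$\pi\circ\gamma=\pi$ near $\zeta_1$. This identity holds on the component
$\Omega'$ of $\Omega\cap\gamma^{-1}(\Omega)$ that contains $\zeta_1$. Suppose that
$\Omega'\neq\Omega$, and pick $\zeta\in\Omega\cap\partial\Omega'$. Then
$\gamma(\zeta)\in\partial\Omega$. If $B\subset\Omega$ is a small disk around
$\zeta$, then some component $B_0$ of $B\cap\gamma^{-1}(\Omega)$ lies in
$\Omega'$. Now $\gamma(B_0)$ is a component of $\gamma(B)\cap\Omega$, and $\pi$
maps it into the small set $\pi(B)$. This contradicts \eqref{eq:picard}. Hence
$\Omega'=\Omega$. The same applies to $\gamma^{-1}$, so $\gamma\in\Gamma$.

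Now let $\zeta_1,\zeta_2\in\Omega$ be arbitrary points with the same image, and
let $V$ be a small disk around this image. Let $B_i$ be the component of
$\pi^{-1}(V)$ containing $\zeta_i$. In suitable coordinates, $\pi:B_i\to V$ is a
power map. The group $\Gamma$ permutes the components of $\pi^{-1}(V)$, and the
stabilizer of $B_1$ is finite. By the previous paragraph, some $\gamma\in\Gamma$
takes a point of $B_1$ into $B_2$. Then $\gamma(B_1)=B_2$ and
$\gamma(\zeta_1)=\zeta_2$. This proves Claim 2.

\smallskip
By \eqref{eq:picard}, $\pi$ omits only finitely many values. By Claim 1, the
local branches of $\pi^{-1}\circ f\circ\pi$ are M\"obius. There are two cases.

\smallskip\noindent
\textbf{The domain $\Omega$ is not $\C$.}
Since $\lambda^{-1}\Omega\subset\Omega$, the complement of $\Omega$ is invariant
under multiplication by $\lambda$. So it is infinite, and so is $\partial\Omega$.
By \eqref{eq:picard}, every point of $\partial\Omega$ is an accumulation point of
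a fiber of $\pi$, and hence a limit point of $\Gamma$. Thus $\Gamma$ is
non-elementary, and $f$ is Kleinian.

A non-elementary group has no common fixed point. So some $\gamma\in\Gamma$ is not
affine, and its germ at $0\in\hjul$ is a deck transformation of $\Psi$.
Furthermore, the limit set of $\Gamma$ is uncountable and disjoint from $\Omega$.
If $X\setminus W_f$ were countable, then $\C\setminus W_\Psi$ would be countable,
and $\Omega=W_\Psi$ would have countable complement. So neither of the additional
hypotheses can hold in this case.

\smallskip\noindent
\textbf{The domain $\Omega$ is $\C$.}
Then $\pi(\C)\subset W_f$ by \eqref{eq:domain}, and $\Gamma$ is an infinite
discrete group of Euclidean isometries. Let $M$ be a M\"obius map with
$f\circ\pi=\pi\circ M$ on some open set. The identity persists on
$\C\setminus M^{-1}(\infty)$. Since $\pi$ has no limit at $\infty$, the map $M$ is
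affine.

If the translations in $\Gamma$ have rank two, then $\pi$ is onto, and $f$ is a
toral endomorphism or a Latt\`es map. If they have rank one, then $\pi$ is $\exp$
or $\cos$ in suitable coordinates. In this case $f$ agrees on $\pi(\C)$ with a
power map or, up to sign, a Chebyshev polynomial; see \cite{milnor}. The islands
property excludes removable boundary points, so $W_f=\Ch$. Hence $f$ is affine.
\end{proof}

\begin{prop}\label{prop:first}
Let $\Psi$ be a Poincar\'e function of $f\in\cA(X)$, and let $H_0\neq\C^*$ be a
closed subgroup. Suppose that $\gamma'(\zeta)\in H_0$ for every deck
transformation $\gamma$ of $\Psi$ and every $\zeta\in\hjul$ in its domain. Then
either $f$ is affine, or $f$ is totally real and $H_0\supset(0,\infty)$.
\end{prop}

\begin{proof}
Suppose that $f$ is not affine. By Proposition \ref{prop:mobius}, and since
$\hjul$ has no isolated points, there are $\gamma$ and $\zeta\in\hjul$ with
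$\gamma''(\zeta)\neq0$. Near $\zeta$, the function $\gamma'$ is conformal and maps
$\hjul$ into $H_0$. So $H_0$ is not discrete. It is therefore a one-dimensional
Lie subgroup, and $\hjul$ lies in an analytic arc near $\zeta$. For large $n$, the
same is true of $\jul$ near $\Psi(\lambda^{-n}\zeta)$. By Theorem \ref{thm:curve},
$f$ is totally real.

Now $\jul$ has a tangent at $\Psi(0)$. By Claim 1 of Section \ref{sec:curve},
$\hjul$ lies in a line. Since $\gamma$ preserves $\hjul$, its derivative is real
on $\hjul$. Hence the closed subgroup $H_0\cap\R^*$ is not discrete, and so it
contains $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $f$ preserves a structure of order $\ell$. By Lemma \ref{lem:groups},
it preserves a field of type (I) with $Z=\C^*/H_0$, a field of type (II), or, if
$\ell\geq3$, a field of type (III). Apply Lemma \ref{lem:univalent}. In the first
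case, $f$ is affine or totally real by Proposition \ref{prop:first}. In the
second, $f$ is affine by Proposition \ref{prop:mobius}. In the third, the same
proposition shows that $f$ is affine or Kleinian, and that it is affine if
$X\setminus W_f$ is countable.

For the converse, recall that countable sets are null. A totally real map
preserves the tangent line field of $\Fix(\sigma)$ along the perfect set $\jul$. A
Kleinian map preserves the projective connection defined by the local inverses of
$\pi$. An affine map is the quotient of a map $\zeta\mapsto a\zeta+b$, $|a|>1$, by
a projection $\pi:\C\to X$ whose deck group $\Gamma$ is a discrete group of
isometries \cite{milnor}. The subgroup $H\subset\C^*$ generated by $a$ and the
rotation parts of $\Gamma$ is discrete, and $\pi(\zeta)\mapsto\pi'(\zeta)H$ is an
invariant structure of order one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
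(a) Suppose that $f^*\mu=c\mu$. Then $c\neq0$, because $\mu\neq0$ and $f(W_f)$ has
full measure. If $f^N\circ\gamma=f^N$, then
$\gamma^*\mu=c^{-N}\gamma^*(f^N)^*\mu=\mu$. So Lemma \ref{lem:univalent} applies
with $Z=\C$, on which $a\in\C^*$ acts by multiplication with $a^{-m}\bar a^{-n}$.
At a point where $\mu\neq0$, the stabilizer is $H_0=\{a:a^m\bar a^n=1\}\neq\C^*$.
This group contains $(0,\infty)$ only if $m+n=0$, and Proposition \ref{prop:first}
gives the assertion. For the converse, take $(dz/d\bar z)^m$ along $\Fix(\sigma)$,
in charts in which $\sigma$ is complex conjugation.

(b) Let $\Phi$ be an invariant measurable function of nonzero tangent vectors,
with $|\Phi|\leq1$. Let $Z$ be the unit ball of $L^\infty(\C^*)$ with the weak$^*$
topology. It is compact and metrizable, and $\C^*$ acts on it continuously by
translation. By Fubini's theorem, $s(x)=\Phi(x,\cdot)$ is an invariant measurable
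field of type (I). By Lemma \ref{lem:univalent} and Proposition \ref{prop:first},
the stabilizer of $s(z)$ is all of $\C^*$ for almost every $z$. So $\Phi$ is
constant on almost every fiber. Since $\nu$ is ergodic, $\Phi$ is constant.
\end{proof}

\subsection*{Further remarks}
The measure entered only through Lemma \ref{lem:blowup}. The conclusion of that
lemma is obvious if $s$ is continuous at $z$. Hence the necessity statements in
Theorem \ref{thm:main} also hold, without any measure, for structures on $\jul$
that are invariant at all regular points and continuous at one point of $\rad(f)$.

\section{Examples: proof of Theorem \ref{thm:examples}}\label{sec:examples}

The islands property will come from the following observation. Let $\Gamma$ be a
non-elementary Fuchsian group, and let $\pi:\Omega\to X$ be a $\Gamma$-invariant
branched covering with finitely many branch values, where $\Omega/\Gamma$ is
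compact. If the closure of a Jordan domain $V$ avoids the branch values, then
\begin{equation}\label{eq:islands}
\text{$\pi$ has islands over $V$ in every neighborhood of every limit point.}
\end{equation}
Indeed, an island over $V$ is relatively compact in $\Omega$, so suitable
translates of it shrink to any given limit point. The measures in (a) and (b) come
from the next lemma.

\begin{lem}\label{lem:ifs}
Let $f\in\cA(X)$, and let $D$ be a Jordan domain such that $f^{-1}(D)$ is
relatively compact in $D$. Suppose that $f^{-1}(D)$ has infinitely many
components, each mapped conformally onto $D$. Then $f$ has a conical measure.
\end{lem}

\begin{proof}
The inverse branches $h_i:D\to D$ contract the hyperbolic metric uniformly and
have disjoint images. Their limit set $Y$ is coded bijectively by $\N^\N$, and
$f^{-1}(Y)=Y\subset\rad(f)$. By Koebe's theorem and comparison of areas,
$\sum_i\sup_Y\|h_i'\|^2<\infty$, and $-2\log\|f'\|$ is a H\"older potential on the
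shift space. For a summable H\"older potential on the full shift, the dual
transfer operator has an eigenmeasure, and this measure is a Gibbs state
\cite[Corollary 2.7.5]{mu}. So there are $\kappa>0$ and a probability measure $\nu$
on $Y$ with $\nu(h_i(E))=\kappa^{-1}\int_E\|h_i'\|^2\,d\nu$. By the Gibbs property,
the measure of cylinders decays exponentially with their length, so $\nu$ has no
atoms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}\,{\rm(a)}]
Let $L\subset\Fix(\sigma)$ be a union of three disjoint closed arcs. Cutting $X$
open along $L$ gives a compact bordered surface of negative Euler characteristic.
Its double maps onto $X$ holomorphically, by the inclusion on one half and by
means of $\sigma$ on the other. This map has degree two and is branched over the
six endpoints of $L$. Uniformize the bordered surface by a Fuchsian group, whose
limit set $\Lambda\subset\Rh$ is a Cantor set. We obtain a branched covering
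$\pi:\Ch\setminus\Lambda\to X$ with
\[
\pi(\bar\zeta)=\sigma(\pi(\zeta)),\qquad\pi^{-1}(L)=\Rh\setminus\Lambda .
\]

Choose a closed arc $I\subset L$ and a Jordan domain $D\supset I$ whose closure
avoids the endpoints of $L$. By the Riemann--Roch theorem, there is a nonconstant
meromorphic function $u_0$ on $X$ whose poles are simple and lie in the interior
of the arc $I$. One of the functions $u_0+\overline{u_0\circ\sigma}$ and
$i(u_0-\overline{u_0\circ\sigma})$ is nonconstant. Call it $u$; then
$u\circ\sigma=\bar u$. For large $R$, the set $\{|u|>R\}$ is a union of disks
around the poles. These disks are relatively compact in $D$, and $u$ maps each of
them conformally onto $\{|w|>R\}$. In these disks, $u$ is real only at points
of $I$.

Pick $x_0\in\R\setminus\Lambda$ with $\pi(x_0)\notin\overline D$. Take $\eps>0$ so
small that the disk $|\zeta-x_0|\leq\eps R$ avoids
$\Lambda\cup\pi^{-1}(\overline D)$, and define
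\[
f=\pi(x_0+\eps u),\qquad W_f=\{x_0+\eps u\notin\Lambda\}.
\]
The complement of $W_f$ is a Cantor set in $I$, near which $u$ is locally
conformal. This set does not disconnect any domain, so $f\in\cA(X)$ by
\eqref{eq:islands}. The map $f$ is not affine, since $W_f\neq X$, and it commutes
with $\sigma$. Moreover $f^{-1}(I)\subset I$. Thus $f$ maps $X\setminus I$ into
itself, and $\jul(f)\subset I$ by Montel's theorem. Finally, Lemma \ref{lem:ifs}
applies to $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}\,{\rm(b)}]
Let $\pi:\D_1\to X$ be the universal covering of the hyperbolic orbifold with
three cone points of order seven on $X$. Normalize it so that $\pi(0)$ is not a
cone point. For small $\eps$, the map $\pi$ is injective on $\D_{3\eps}$. Define
\[
f(\pi(\zeta))=\pi(\zeta/\eps),\qquad|\zeta|<\eps .
\]
Then $f\in\cA(X)$ by \eqref{eq:islands}, and $f$ is Kleinian. Its domain is not
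dense, so it is neither affine nor, by Theorem \ref{thm:curve}, totally real.
Lemma \ref{lem:ifs} applies to $D=\pi(\D_{2\eps})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}\,{\rm(c)}]
Let $\pi:\D_1\to\Ch$ be the covering associated with a cocompact triangle group,
branched over $3$, $4$ and $5$. Normalize it so that it commutes with complex
conjugation, $\pi(0)=0$ and $\pi'(0)>0$. Put $P(\zeta)=\pi(\zeta^2)$. One component
of $P^{-1}(\D_2)$, which we call \emph{central}, contains $0$ and is mapped with
degree two. The others are mapped conformally. For $n\geq1$ and small $\eps>0$, set
\[
\rho_n=\eps^{3^n},\qquad W_n=\{|z-2^{-n}|<\rho_n\},\qquad
v_n=2^{-n-1}-\frac{\rho_n^2}{4\pi'(0)} .
\]
Define $f$ on $W_f=\bigcup_nW_n$ by
\[
f(z)=v_n+P\Bigl(\frac{z-2^{-n}}{\rho_n}\Bigr),\qquad z\in W_n .
\]
Then $f\in\cA(\Ch)$ by \eqref{eq:islands}. As in (b), $f$ is neither affine nor
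totally real. Below, derivatives are Euclidean and constants do not depend
on $\eps$.

We have $\overline{W_m}\subset v_n+(\D_1\setminus\{0\})$ for all $m$ and $n$. So
every inverse branch $h$ of $f|_{W_n}$ is univalent near $\overline{W_m}$. Call
$h:W_m\to W_n$ \emph{principal} if $m=n+1$ and $h$ comes from the central
component, and \emph{secondary} otherwise. The two principal branches into $W_n$
are real on the real axis. Since $\rho_{n+1}=\rho_n^3$, the choice of $v_n$ gives
$|h'|^2=1+O(\rho_n)$ for them. For all $m$ and $n$,
\begin{equation}\label{eq:secondary}
\sum_{h:W_m\to W_n\text{ secondary}}\ \sup|h'|^2\leq\const\cdot\,2^n\rho_n^2 .
\end{equation}
Indeed, the non-central branches are univalent on $v_n+\D_2$ and have disjoint
images in $W_n$, so they contribute at most $\const\cdot\,\rho_n^2$. The central
ones satisfy $|h'(w)|^2\leq\const\cdot\,\rho_n^2/|w-v_n|$, and
$|w-v_n|\geq2^{-n-3}$ on $W_m$ when $m\neq n+1$.

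Let $C_n\subset W_n$ be the set of points whose entire forward orbit is inverse to
principal branches. It is a Cantor set on the real axis, coded by $\{+,-\}^\N$. It
lies in $\jul(f)$, since preimages of $\partial W_f$ accumulate on it. Let $b_n$ be
the uniform Bernoulli measure on $C_n$. On $C=\bigcup_nC_n$, define $\nu$ by
\[
d\nu(x)=2^{-n}\prod_{j\geq0}|f'(f^j(x))|^{-2}\,db_n(x),\qquad x\in C_n .
\]
The products converge and are uniformly bounded, so $\nu(C)<\infty$. If $E$ lies in
one half of $C_n$, then $b_{n+1}(f(E))=2b_n(E)$, and hence
$\nu(f(E))=\int_E|f'|^2\,d\nu$.

Extend $\nu$ to $G=\bigcup_jf^{-j}(C)$ by pulling back with the weights $|h'|^2$.
Every point of $G\setminus C$ is obtained from a point of $C$ by a unique finite
sequence of blocks, each consisting of a secondary branch followed by a possibly
empty string of principal ones. A string starting in $W_n$ has length less than
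$n$, so all such strings together have weight at most $\const\cdot\,2^n$. By
\eqref{eq:secondary}, the blocks starting in any $W_m$ have total weight at most
$\const\cdot\sum_n4^n\rho_n^2$. This is less than $1/2$ for small $\eps$, and then
$\nu(G)\leq2\nu(C)$. After multiplying by the spherical area density and
normalizing, $\nu$ is an atomless $\|f'\|^2$-conformal probability measure.

Let $x\in G$. For large $j$, the point $f^j(x)$ lies in some $C_n$ with $n$ large.
A disk of small fixed radius around $f^{j+1}(x)$ then contains $v_n$. Its pullback
to $f^j(x)$ is a simply connected subset of $W_n$, mapped with degree two, and all
further pullbacks are univalent. Hence $G\subset\conical(f)$. Finally, the
horizontal line field on $C$ is invariant, because $f'$ is real there. Its
pullbacks define an invariant line field on $G$.
\end{proof}

\end{document}
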